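\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hof}[1]{\|#1\|_{\mathrm{Hof}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title[The H\"older-type inequality from one Darboux chart]{The H\"older-type inequality for the $C^0$ distance from a single Darboux chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joksimovi\'c and Seyfaddini bounded the $C^0$ norm of a Hamiltonian diffeomorphism by the square root of its spectral norm times the norm of its derivative. We give a one-paragraph proof of their theorem from the same symplectic input, the energy-capacity inequality. The proof uses one Darboux chart, no auxiliary lemma and no case distinction.

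We also show that neither exponent in the inequality can be improved in dimension four and higher.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\geq 2$, and let $\Ham(M,\omega)$ be its group of Hamiltonian diffeomorphisms. An element of this group can be very small in the Hofer norm $\hof{\cdot}$, or in the spectral norm $\gamma$, and still carry some point far away. Joksimovi\'c and Seyfaddini \cite{JS} showed that this can only happen at the cost of a large derivative, and they used their estimate to study pseudo-rotations. The purpose of this note is to simplify the proof of that estimate.

\subsection{The inequality}

Fix a Riemannian metric $g$ on $M$, with distance function $d$, and write
\[
d_{C^0}(\varphi,\Id)=\max_{x\in M}d(x,\varphi(x)),\qquad
\|D\varphi\|=\max_{x\in M}\|D_x\varphi\|,
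\]
where $\|D_x\varphi\|$ is the operator norm with respect to $g$.

\begin{theorem}[{\cite[Theorem 1]{JS}}]\label{theo:inequality}
There is a constant $C=C(M,\omega,g)>0$ such that all $\varphi\in\Ham(M,\omega)$ satisfy
\[
d_{C^0}(\varphi,\Id)\;\leq\; C\sqrt{\gamma(\varphi)}\,\|D\varphi\|\;\leq\; C\sqrt{\hof{\varphi}}\,\|D\varphi\|.
\]
\end{theorem}

\begin{remarks}
Here is how the proof in Section \ref{sec:proof} compares with the earlier ones that we know.
\begin{itemize}
\item In \cite{JS}, each point is surrounded by a Darboux ball of radius $2\sqrt{\gamma(\varphi)/\pi}$, which $\varphi$ cannot displace. Most of the work goes into making room for these balls. One builds a finite atlas with two nested compact sets in each chart, and extracts from it a margin, a Lipschitz constant and a threshold $\delta$. One then proves a local form of the theorem for $\gamma(\varphi)<\delta$, and treats $\gamma(\varphi)\geq\delta$ by a second argument.

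\item Chass\'e and Leclercq \cite{CL} prove a version for weakly exact or monotone Lagrangians, which can be applied to graphs when the diagonal satisfies their hypotheses. Their main argument rests on holomorphic strips and a monotonicity lemma. They also adapt the atlas argument of \cite{JS}. Both routes go through a threshold.

\item We take the radius from the \emph{displacement} of a point rather than from $\gamma(\varphi)$. If the inequality fails with constant $k$ at a point $x$, we use the radius $d(x,\varphi(x))/(k\|D\varphi\|)$. It exceeds $\sqrt{\gamma(\varphi)}$ by assumption, and it is automatically at most $\diam(M)/k$. As $k\to\infty$ the balls therefore shrink, and along a subsequence they enter one fixed chart. This removes the atlas, the nested sets, the threshold, the local statement and the second case. What we keep from \cite{JS} is the final step, in which a ball that is not displaced bounds the displacement of its center.
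\end{itemize}
\end{remarks}

Theorem \ref{theo:inequality} is proved in full in Section \ref{sec:proof}. The two statements below are complements and play no role in that proof.

\subsection{Applications}

Let $R:\T^\ell=\R^\ell/\Z^\ell\to\Ham(M,\omega)$ be a Hamiltonian torus action. For $\alpha\in\T^\ell$, let $\|\alpha\|$ be the distance from $\alpha$ to $0$ in the maximum norm. One calls $\alpha$ \emph{exponentially Liouville} if for each $c>0$ some integer $j\geq1$ satisfies $0<\|j\alpha\|<e^{-cj}$. The main application in \cite{JS}, which follows work of Bramham \cite{Bramham} and Ginzburg--G\"urel \cite{GG}, is the $C^0$ rigidity of exponentially Liouville Anosov-Katok pseudo-rotations. We recover it in the following form.

\begin{corollary}\label{cor:rigidity}
Let $\varphi$ be the $C^1$ limit of $h_m^{-1}R_{\alpha_m}h_m$, where the $h_m$ are symplectomorphisms and the $\alpha_m$ accumulate at an exponentially Liouville vector. Then $d_{C^0}(\varphi^{j},\Id)\to0$ along a sequence of integers $j\to\infty$.
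\end{corollary}

\subsection{Optimality}

In dimension at least four, a finer argument could improve only the constant in Theorem \ref{theo:inequality}, and neither of the exponents. We have not seen this recorded elsewhere.

\begin{proposition}\label{prop:optimal}
Suppose that $\dim M\geq4$. There are constants $c,K>0$ and, for all small $\delta>0$, maps $\varphi_\delta\in\Ham(M,\omega)$ with
\[
d_{C^0}(\varphi_\delta,\Id)\geq c,\qquad
\gamma(\varphi_\delta)\leq\hof{\varphi_\delta}\leq K\delta^2,\qquad
\|D\varphi_\delta\|\leq K\delta^{-1}.
\]
In particular, a bound $d_{C^0}(\varphi,\Id)\leq C\gamma(\varphi)^a\|D\varphi\|^b$ with $a,b\geq0$ can hold on all of $\Ham(M,\omega)$ only if $b\geq 2a$.
\end{proposition}

\subsection*{Acknowledgements}
The idea of combining a bound on the size of displaced discs with a bound on the derivative is due to Avila, Fayad, Le Calvez, Xu and Zhang \cite{AFLXZ}. Its implementation through the energy-capacity inequality is due to Joksimovi\'c and Seyfaddini \cite{JS}. Passing to a limit point of counterexamples is a standard device. Our contribution to the proof of Theorem \ref{theo:inequality} is the choice of radius that lets this device replace all the uniform estimates. The commutator estimate in the proof of Proposition \ref{prop:optimal} is classical; see \cite{EP}.

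\section{Preliminaries}\label{sec:prelim}

\subsection{The Hofer and spectral metrics}

A Hamiltonian $H\in C^\infty([0,1]\times M)$ generates a flow $\phi_H^t$ through the equation $\omega(X_{H_t},\cdot)=-dH_t$. The Hofer norm \cite{Hofer} is
\[
\hof{\varphi}=\inf\Big\{\int_0^1\big(\max H_t-\min H_t\big)\,dt\ :\ \phi_H^1=\varphi\Big\}.
\]
It is subadditive, and invariant under inversion and under conjugation by symplectomorphisms.

The spectral norm $\gamma$ of Viterbo, Schwarz and Oh \cite{Viterbo,Schwarz,Oh} satisfies $0\leq\gamma\leq\hof{\cdot}$, which gives the second inequality of Theorem \ref{theo:inequality}. The only other property we need is the \textbf{energy-capacity inequality} \cite{Usher}, in the form in which it is also quoted in \cite[Section 2.2]{JS}. If $U\subset M$ is the image of a symplectic embedding of a closed Euclidean ball of radius $r$ in $\R^{2n}$, and $\varphi\in\Ham(M,\omega)$, then
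\begin{equation}\label{eq:energy-capacity}
\varphi(U)\cap U=\emptyset\quad\Longrightarrow\quad \pi r^2\leq\gamma(\varphi).
\end{equation}

\subsection{The norm of the derivative}

A diffeomorphism $\varphi$ of $M$ stretches the length of any path by a factor of at most $\|D\varphi\|$, so it is $\|D\varphi\|$-Lipschitz. As it is onto, $\diam(M)\leq\|D\varphi\|\diam(M)$, and hence $\|D\varphi\|\geq1$.

\section{Proof of the inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theo:inequality}]
If no constant works, then for each integer $k\geq1$ there are $\varphi_k\in\Ham(M,\omega)$ and $x_k\in M$ with
\[
r_k:=\frac{d(x_k,\varphi_k(x_k))}{k\,\|D\varphi_k\|}>\sqrt{\gamma(\varphi_k)}.
\]
Note that $0<r_k\leq\diam(M)/k$. Restrict $k$ to a subsequence along which $x_k$ converges to a point $x$. By Darboux's theorem there is a symplectic embedding $\psi:B\to M$ of a closed Euclidean ball centered at $0$, with $\psi(0)=x$. Being smooth on a compact convex set, $\psi$ is $L$-Lipschitz for some $L$. For large $k$, the closed ball of radius $r_k$ around $\psi^{-1}(x_k)$ lies in $B$, and its image $U_k$ lies within distance $Lr_k$ of $x_k$. Since $\pi r_k^2>\gamma(\varphi_k)$, the inequality \eqref{eq:energy-capacity} provides a point $y_k\in U_k$ with $\varphi_k(y_k)\in U_k$. Hence
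\begin{align*}
k\,r_k\|D\varphi_k\|=d(x_k,\varphi_k(x_k))
&\leq d(x_k,\varphi_k(y_k))+d(\varphi_k(y_k),\varphi_k(x_k))\\
&\leq Lr_k+Lr_k\|D\varphi_k\|\;\leq\;2L\,r_k\|D\varphi_k\|.
\end{align*}
Thus $k\leq2L$ for arbitrarily large $k$, which is absurd.
\end{proof}

\begin{remark}
Theorem \ref{theo:inequality} asserts only that $C$ exists, but a value can be read off from the proof. Suppose that each point of $M$ is the image of the center under an $L$-Lipschitz symplectic embedding of the closed ball of radius $\rho$. If the inequality fails with a real constant $k\geq\diam(M)/\rho$, then $r_k\leq\rho$, and the last display gives $k\leq2L$. So $C=\max\{2L,\diam(M)/\rho\}$ works.
\end{remark}

\section{Proofs of the rigidity and optimality results}

\subsection{$C^0$ rigidity}

\begin{proof}[Proof of Corollary \ref{cor:rigidity}]
We may assume that $\alpha_m\to\alpha$, with $\alpha$ exponentially Liouville. Let $H_1,\dots,H_\ell$ generate the circle factors of the action. For $\beta\in\T^\ell$, the map $R_\beta$ is generated by $\sum_i\beta_iH_i$, where the coordinates of $\beta$ are lifted to real numbers with $|\beta_i|\leq\|\beta\|$. So $\hof{R_\beta}\leq A\|\beta\|$ for a constant $A$. For $\varphi_m=h_m^{-1}R_{\alpha_m}h_m$ and $j\geq1$, Theorem \ref{theo:inequality} therefore gives
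\[
d_{C^0}(\varphi_m^j,\Id)\leq C\sqrt{A\|j\alpha_m\|}\;\|D\varphi_m\|^j .
\]
Letting $m\to\infty$, we obtain the same bound for $\varphi$ and $\alpha$. Now choose $j=j(c)$ with $0<\|j\alpha\|<e^{-cj}$. As $c\to\infty$ we have $j\to\infty$ and
\[
d_{C^0}(\varphi^j,\Id)\leq C\sqrt{A}\,\big(e^{-c/2}\|D\varphi\|\big)^j\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
Multiplying $\omega$ by a positive constant only rescales the norms. We may thus assume that a Darboux chart contains
\[
P=\{(z,w)\in\C\times\C^{n-1}:\ |z|\leq3,\ |w|\leq1\}.
\]
All maps below are supported in $P$, where $g$ is comparable to the Euclidean metric. Let $0<\delta<1/6$ and $S=\{|z|\leq2,\ |w|\leq\delta\}$.

Fix a smooth function $h$ with compact support in $(-1,1)^2$ and $\partial_1h(0,0)=\pi/2$. The Hamiltonian
\[
H(z,w)=\delta\,h\Big(\frac{|z|^2-1}{\delta},\,\frac{|w|^2}{\delta^2}\Big)
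\]
is supported in the interior of $S$. Its flow preserves $|z|$ and $|w|$, and $f=\phi_H^1$ is given by
\[
f^{\pm1}(z,w)=\big(e^{\pm2i\,\partial_1h}\,z,\ e^{\pm2i\delta^{-1}\partial_2h}\,w\big),
\]
with the derivatives of $h$ evaluated at the same arguments as above. In particular, $f(1,0)=(-1,0)$. On $S$, both arguments have gradient $O(\delta^{-1})$, while $|z|\leq2$ and $\delta^{-1}|w|\leq1$. Hence $\|Df^{\pm1}\|=O(\delta^{-1})$.

Next, fix a smooth function $\kappa:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[5/2,\infty)$. Let $\tau$ be the time-one map of
\[
G(z,w)=3\delta\,\kappa(|z|)\,\kappa\Big(\frac{|w|}{2\delta}\Big)\operatorname{Re}w_1 .
\]
Since $|G|\leq15\delta^2$, we have $\hof{\tau}\leq30\delta^2$. On $\{|z|\leq2,\ |w|\leq4\delta\}$ we have $G=3\delta\operatorname{Re}w_1$. So $\tau$ acts on $S$ as the translation $w_1\mapsto w_1+3i\delta$, and $\tau(S)\cap S=\emptyset$.

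Set $\varphi_\delta=f\tau f^{-1}\tau^{-1}$. This map equals $f$ on $S$, a translated copy of $f^{-1}$ on $\tau(S)$, and the identity elsewhere. It therefore sends $(1,0)$ to $(-1,0)$ and satisfies $\|D\varphi_\delta\|=O(\delta^{-1})$. Finally,
\[
\hof{\varphi_\delta}\leq\hof{f\tau f^{-1}}+\hof{\tau^{-1}}=2\hof{\tau}\leq60\delta^2.
\]
A bound with exponents $a,b\geq0$ would give $c\leq CK^{a+b}\delta^{2a-b}$ for all small $\delta$, which forces $b\geq2a$.
\end{proof}

\end{document}
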